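\documentclass[doublecol]{epl2}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\om}{\omega}
\newcommand{\ra}{\rightarrow}
\newcommand{\D}{\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Tra}{\operatorname{Tr}}
\newcommand{\tra}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\stat}[1]{\smallskip\textbf{#1:}}
\newcommand{\pf}{\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$}

\title{Macrostate equivalence of ensembles at every probability scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Macrostate equivalence at every probability scale}
\shortauthor{}
\institute{}

\abstract{
Strict concavity of the entropy is known to imply that the microcanonical and canonical rate functions of a macrostate have the same zeros. This compares the ensembles only up to factors $e^{o(N)}$, and does not tell whether they display the same phases. Here we prove a two-sided inequality between their macrostate probabilities at finite $N$. It holds for classical and quantum spin systems with few-body interactions of any range, for observables that need not commute with the energy, and for energy shells of constant width. No decay of correlations or large deviation principle is assumed. Under a bound on the specific heat, valid at most temperatures in every such system, the two ensembles have the same concentration points and comparable rates at all subextensive speeds. The rates are equal if the canonical one is stable under small changes of temperature. An example shows that strict concavity alone does not guarantee the same concentration points.
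}

\begin{document}

\maketitle

\section{Introduction}

An isolated system at equilibrium is described by the microcanonical ensemble (ME), and a system in contact with a heat bath by the canonical ensemble (CE). Whether the two agree is a question that goes back to Gibbs \cite{gibbs}. For macrostates, the general answer comes from large deviation theory. Extending work of Eyink and Spohn \cite{eyink} and of Ellis, Haven and Turkington \cite{eht}, Touchette \cite{t11,t15} showed that, where the entropy is strictly concave, the microcanonical and canonical rate functions of any macrostate of a classical $N$-particle system have the same zeros, provided these rate functions exist.

A zero of a rate function is a value of probability $e^{-o(N)}$, and such a value need not be observed. In the two-dimensional Ising model at low temperature, every magnetization between the two spontaneous values is a zero, although the intermediate values require an interface and have probability of order $e^{-c\sqrt N}$ \cite{schonmann,ioffe}. Equality of the zeros therefore leaves open whether the ME and CE display the same phases, and whether they assign the same cost to events such as the formation of a droplet. This limitation is pointed out in Sec.~II\,D of \cite{t15}.

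In this paper we address both questions for general classical and quantum spin systems. Our main result says, roughly, that when the specific heat is bounded, \emph{a macrostate with probability $e^{-L}$ in one ensemble has probability at least $e^{-CL}$ in the other}. Here $L$ can be anything between $1$ and a small multiple of $N$. The upper end of this range gives the equivalence theorem of \cite{t11,t15} for these systems. The lower end identifies the phases that are actually seen, and the range in between controls interfaces.

We first state the results, show that the condition on the specific heat cannot be dropped, and give an application. Complete proofs follow at the end.

\section{Framework}

We consider $N$ sites, each with Hilbert space $\mathbb{C}^q$. A Hermitian operator $K$ is called \emph{extensive} if, up to an additive constant,
\be
K=\sum_{1\le |X|\le k}K_X,\qquad \max_i\sum_{X\ni i}\|K_X\|\le g,
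\label{ext}
\ee
where $K_X$ is Hermitian and acts on the set of sites $X$. No geometry or translation invariance is required. The class contains short-range models on graphs of bounded degree, with or without bounded disorder, as well as long-range and mean-field models with the Kac normalization. Classical spin systems correspond to diagonal operators.

The Hamiltonian $H$ is extensive and traceless. A \emph{macrostate} is an operator $M$ such that $NM$ is extensive and $\|M\|\le g$. It need not commute with $H$. Given $m\in[-g,g]$, we write $B_r$ for the event $|M-m|\le r$. Several observables $M_1,\dots,M_d$, commuting or not, can be treated together through the macrostate $\sum_a(M_a-m_a)^2$, at the price of larger $k$ and $g$.

The CE is the state $\rho_\beta=e^{-\beta H}/Z(\beta)$, with $\beta>0$. The ME is the uniform state on the $\Omega$ eigenvectors of $H$ with energy in the shell $(E-\Delta,E]$. The probabilities of measurement outcomes in these states are denoted by $P_\beta$ and $P^E$. We assume throughout that
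\be
E\le-\eta N
\label{eta}
\ee
for a fixed $\eta>0$, so that the energy per site stays below its infinite-temperature value. The letters $c,C$ denote positive constants that may change from line to line. They depend only on $q,k,g,\eta$ and on a compact interval of $(0,\infty)$ containing $\beta$.

The only other information that we use is thermodynamic. For $L\ge1$, let
\be
w(L)=\min_{0<t\le\beta}\frac{L+\ln\av{e^{t|H-E|}}_\beta}{t}.
\label{w}
\ee
By Markov's inequality, $|H-E|$ exceeds $w(L)$ with canonical probability at most $e^{-L}$. The cost of changing ensembles will be measured by
\be
\Lambda(L)=L+\frac{w(L)^2}{N}.
\ee

We call the pair $(\beta,E)$ \emph{regular}, with constant $\kappa$, if
\be
\av{e^{t|H-E|}}_\beta\le e^{\kappa(1+Nt^2)},\qquad 0<t\le\beta.
\label{reg}
\ee
This holds if the specific heat per site is bounded near $\beta$, uniformly in $N$, and $E=\av{H}_\beta+O(\sqrt N)$. For a regular pair and $L\le\beta^2N$, the choice $t=\sqrt{L/N}$ gives
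\be
\Lambda(L)\le[1+(1+2\kappa)^2]\,L.
\label{lin}
\ee

\emph{Most temperatures are regular in every system.} To see this, let $v(\beta)$ be the canonical variance of $H$. Since $v=-\D\av{H}_\beta/\D\beta$, its integral over $\mathbb{R}$ is at most $2gN$. By the Hardy--Littlewood maximal inequality,
\[
\int_{\beta-t}^{\beta+t}v(\beta')\,\D\beta'\le \frac{\kappa Nt}{2}\quad\text{for all }t>0,
\]
except for a set of $\beta$ of measure at most $16g/\kappa$, which may depend on $N$. Outside this set, Taylor's formula gives $\ln\av{e^{\pm t(H-\av{H}_\beta)}}_\beta\le\kappa Nt^2/2$. If $\kappa\ge2$, then (\ref{reg}) follows for every $E$ with $|E-\av{H}_\beta|\le\sqrt{\kappa N}$.

\section{Beyond the mixture of ensembles}

The argument of \cite{t11} rests on writing the CE as a mixture of MEs. This shows that a macrostate seen in the CE is seen in \emph{some} energy shells. We need it to be seen in \emph{every} nearby shell, and the mixture formula gives no such lower bound.

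For classical particles, the missing ingredient is supplied by the momenta. Let $H$ be the sum of a quadratic kinetic energy and any potential $V$ with finite partition function. In the CE, the kinetic energy is independent of the positions and has a Gamma density $p$, with mean $\bar y$ proportional to $N$. By Stirling's formula,
\[
e^{-C-C(y-\bar y)^2/N}\le\sqrt N\,p(y)\le C,
\]
where the lower bound holds for $|y-\bar y|\le\bar y/2$. On the surface $H=E$, the law of the positions has density $p(E-V)/\av{p(E-V)}_\beta$ with respect to the CE \cite{pearson}. By Jensen's inequality and (\ref{w}), $|V+\bar y-E|\le2w(L)$ outside a set of canonical probability $e^{-2L}$. If $\Lambda=\Lambda(L)\le cN$, the density is thus at most $e^{C\Lambda}$ everywhere and at least $e^{-C\Lambda}$ outside that set. Any set of positions with probability at least $e^{-L}$ in one ensemble therefore has probability at least $e^{-C\Lambda}$ in the other.

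An interacting spin system has no such independent energy reservoir, and a quantum one has no joint distribution of $H$ and $M$. We deal with the first difficulty by proving bounds like those on $p$ for the energy distribution of \emph{every} extensive Hamiltonian. We deal with the second by applying these bounds to $H+\Phi$, where
\be
\Phi=\lambda N(M-m)^2,\qquad 0<\lambda\le1,
\label{pen}
\ee
is a penalty that selects the macrostate $m$ and is again extensive. Quadratic penalties on the energy itself are familiar from the generalized canonical ensemble \cite{costeniuc}.

\section{Results}

Our main result is an inequality at finite $N$.

\stat{Result 1 (Two-sided comparison)} There are constants $c,C,\Delta_0$ with the following property. Let $\Delta_0\le\Delta\le\infty$, $L\ge1$ and $\Lambda=\Lambda(L)\le cN$. Then the shell is not empty and, for every macrostate $M$, every $m$ and every $r\ge0$,
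\begin{align}
P_\beta(B_r)\ge e^{-L}\ &\Longrightarrow\ P^E(B_R)\ge e^{-C\Lambda},\label{main1}\\
P^E(B_r)\ge e^{-L}\ &\Longrightarrow\ P_\beta(B_R)\ge e^{-C\Lambda},\label{main2}
\end{align}
where $R=C\sqrt{\Lambda/L}\,\big(r+\sqrt{L/N}\big)$.

\smallskip
For a regular pair, (\ref{lin}) makes the exponent $O(L)$ and the radius $O(r+\sqrt{L/N})$. No power of $N$ is lost in the probabilities. The order of $\Delta_0$ is optimal, since the spectrum of $H$ may be evenly spaced. The term $\sqrt{L/N}$ is also optimal, as seen by taking independent spins and $M=H/N$.

Now consider a sequence of systems with $N\ra\infty$, fixed $q,k,g,\eta,\beta$, and any widths $\Delta\ge\Delta_0$. We call $m$ a \emph{concentration point} of an ensemble $P$ if $\limsup_N P(B_r)>0$ for all $r>0$. The sets of concentration points of the ME and CE are denoted by $\cC^E$ and $\cC_\beta$. For a speed $a_N\ra\infty$, we define the rates $I^E$ and $I_\beta$ by
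\be
I(m)=\lim_{r\ra0}\limsup_{N\ra\infty}-\frac{1}{a_N}\ln P(B_r).
\label{rate}
\ee
This quantity always exists in $[0,\infty]$. It is the rate function whenever a large deviation principle (LDP) holds.

\stat{Result 2 (Same phases)}
(a) Suppose that the free energy $\varphi=-\lim N^{-1}\ln Z$ exists near $\beta$ and is differentiable at $\beta$, and that $E/N\ra\varphi'(\beta)$. Then $I^E$ and $I_\beta$ have the same zeros at speed $N$.

(b) Suppose that $(\beta,E)$ is regular, with $\kappa$ independent of $N$. Then
\be
\cC^E=\cC_\beta.
\label{same}
\ee
Moreover, there is a constant $C_\kappa$ such that, at every speed $1\ll a_N\ll N$,
\be
C_\kappa^{-1}I_\beta(m)\le I^E(m)\le C_\kappa I_\beta(m).
\label{comp}
\ee

\smallskip
Part (a) is the equivalence case of \cite{t11,t15}, here for noncommuting observables and thin shells, and without assuming any LDP. Part (b) resolves the scales that part (a) does not see. With one more hypothesis, which involves the CE alone, the constant $C_\kappa$ can be removed.

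\stat{Result 3 (Same rate function)} Let $(\beta,E)$ be regular, with $\kappa$ independent of $N$, and let $1\ll a_N\ll N$. Suppose that, for every real $t$, the law of $M$ in the CE at inverse temperature $\beta+t\sqrt{a_N/N}$ satisfies the LDP at speed $a_N$, with a rate function $I$ that does not depend on $t$. Then the law of $M$ in the ME satisfies the LDP with the same speed and the same rate function $I$.

\section{Relationship with phase transitions}

Regularity restricts the fluctuations of the energy only. It allows broken symmetries, long-range order and any number of coexisting phases. Equation~(\ref{same}) says that, in this situation, fixing the energy neither removes a phase nor creates one. At a transition with latent heat, by contrast, $w(L)$ can be of order $N$, and Result 1 then does not apply.

One might expect (\ref{same}) to hold whenever the entropy is strictly concave. The following classical example shows that it does not. Each site carries a spin $S_i=\pm1$ and a variable $n_i\in\{0,1\}$. With $M=N^{-1}\sum_iS_i$, we take, up to a constant,
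\be
H=-\frac N2M^2-\frac12\sum_i\ln p_{S_i}(n_i),
\ee
where $p_\pm(1)=1-p_\pm(0)=\frac14\pm b_N$ and $N^{-1/2}\ll b_N\ll1$. The terms containing $b_N$ are $o(N)$, so $\varphi$ is the sum of the Curie--Weiss free energy and that of free two-level systems. It is everywhere differentiable, and the entropy is strictly concave.

At $\beta=2$, the spins have exactly the Curie--Weiss law. Hence $M=\pm m^*+O(N^{-1/2})$ in probability, with $m^*>0$ and equal weights for the two signs \cite{enr}, and $\cC_\beta=\{-m^*,m^*\}$. Given the spins, the $n_i$ are independent with laws $p_{S_i}$. The mean of $-\frac12\ln p_{S_i}(n_i)$ is then $e_0+e_1S_i$, where $e_1>0$ is of order $b_N$. Consequently,
\[
H=E_0+Ne_1m^*\operatorname{sign}M+O(\sqrt N)
\]
in probability, for a nonrandom $E_0$. Since $Ne_1\gg\sqrt N$, the difference $M-m^*\operatorname{sign}(H-E_0)$ tends to zero in canonical probability.

Now divide the energy axis into shells of fixed width $\Delta$. In each shell, $P^E$ is at most $e^{\beta\Delta}$ times the conditioned CE. By Markov's inequality, the ME concentrates on a \emph{single} phase in all shells, except for a family of total canonical weight $o(1)$. Thus (\ref{same}) fails. The specific heat per site is of order $Nb_N^2$, which can be made to diverge as slowly as we please. In this sense, boundedness of the specific heat is the exact threshold for a model-independent statement.

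\section{Comparison with previous results}

The theorems of \cite{eht,t11,t15}, and the related results of Lewis, Pfister and Sullivan \cite{lps}, work at speed $N$. So does Mori's comparison of general classical and quantum ensembles through relative R\'enyi entropies \cite{mori}. In \cite{t15}, the shell has macroscopic width and LDPs are assumed. That theory covers nonconcave entropies and more general macrostates than ours, but it does not distinguish a probability of order one from one of order $e^{-\sqrt N}$.

For translation-invariant short-range systems, limits of the ME are known to be equilibrium states \cite{dsz,mueller}. This identifies the limit when the equilibrium state is unique. It does not say which phases appear when there are several.

The finite-size results of Brand\~ao and Cramer \cite{bc}, Tasaki \cite{tasaki}, and De Palma and Pastorello \cite{dp} assume exponential decay of correlations. Closest to our setting is the work of Kuwahara and Saito \cite{ks}, who treat the class (\ref{ext}) when the CE obeys a concentration bound, which they prove at high temperature. These works give conclusions that we do not seek, such as closeness of local expectations or control of thinner shells.

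A key step in \cite{tasaki,ks} is to bound the ME by a power of $N$ times the CE, at a specially chosen energy. Canonical upper bounds are likewise transferred to the ME for the Ising model in \cite{tasaki26}. Such a step gives an implication like (\ref{main2}) when $L$ is at least of order $\ln N$. It gives neither the case $L=O(1)$ nor the converse (\ref{main1}). To our knowledge, these statements and their consequences, Results 2(b) and 3, are new for the class (\ref{ext}).

\section{Application}

Consider the quantum Heisenberg antiferromagnet with spin at least $1$, on a three-dimensional torus of even side, and its squared N\'eel order parameter:
\be
H=\sum_{\langle i,j\rangle}\mathbf{S}_i\cdot\mathbf{S}_j,\qquad M=\Big|\frac1N\sum_i(-1)^i\mathbf{S}_i\Big|^2.
\ee
Dyson, Lieb and Simon \cite{dls} proved that $\liminf_N\av{M}_\beta>0$ for all large $\beta$. Their proof uses the reflection positivity of the CE. Since $M$ does not commute with $H$ and correlations do not decay, neither the classical theory nor the clustering theorems apply.

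Fix a compact interval of large $\beta$ and a number $\delta>0$. Comparison with the N\'eel state in the Gibbs variational principle shows that (\ref{eta}) holds near the mean energy. For large $N$, and outside a set of $\beta$ of measure $\delta$, we have $\av{M}_\beta\ge c_\delta>0$, and (\ref{reg}) holds with a fixed $\kappa$ whenever $|E-\av{H}_\beta|\le\sqrt N$. For any small fixed $r$, some interval $B_r$ centred at $m\ge c_\delta/2$ then has canonical probability bounded below. By (\ref{main1}), the microcanonical mean of $M$ is bounded below uniformly in $N$. N\'eel order therefore holds in \emph{every} shell of width at least $\Delta_0$ at these energies.

For interfaces, (\ref{comp}) shows that a macrostate whose canonical cost is of surface order also has a microcanonical cost of surface order, at any regular pair. Result 3 gives the same prefactor when the canonical LDP has the stated stability in $\beta$. That hypothesis has to be checked model by model, and we do not do so here.

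\section{Proof of the results}

Lemmas 1--4 lead to bounds on the density of states of an extensive operator $K$. Lemmas 5--7 convert these bounds into statements about $M$. We enlarge $k$ and $g$ once, so that all the operators $H+\Phi$ satisfy (\ref{ext}). Because $1\le\Lambda\le cN$, we may take $N$ to be large.

We write $\tra$ for the normalized trace, $\tau=e^{-\beta K}/Z_K$ for the Gibbs state of $K$, and $\mu$ for the law of $K$ in $\tau$. We also set
\be
y_K=\tra K-\frac{\eta N}{2},\qquad n_K(y)=\frac{Z_K\,e^{\beta y}}{\sqrt N}.
\ee
For a state $\sigma$, probabilities are denoted by $\sigma(\cdot)$, the largest eigenvalue by $\|\sigma\|$, and the entropy by $S(\sigma)$. The relative entropy with respect to $\tau$ is
\[
S(\sigma\|\tau)=\beta\av{K}_\sigma-S(\sigma)+\ln Z_K\ge0.
\]

Let $T_i$ be the map that traces out site $i$ and replaces it by $\one/q$, and let $T=N^{-1}\sum_iT_i$. Choose a site uniformly at random, and let $U$ be a uniform element of the finite group generated by the clock and shift matrices at that site. Then $U$ and $U^\dagger$ have the same law, and $\Ex\,U^\dagger OU=TO$ for every $O$. We have $\|[K,U]\|\le2g$. The mean change of $K$ under this noise is the operator $V_K=TK-K$.

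\stat{Lemma 1 (Locality)} (a) If $O$ acts on at most $k$ sites, then $\|\mathrm{ad}_K^nO\|\le n!\,(2gk)^n\|O\|$. If $W$ is a product of $n$ such operators of norm at most one, and $\nu=1/(4gk)$, then
\be
\|\one(K\ge x+h)\,W\,\one(K\le x)\|\le2^ne^{-\nu h}.
\label{akl}
\ee
(b) For any $O$, let $\delta(O)=\sum_i\|O-T_iO\|$ and $O(t)=e^{itK}Oe^{-itK}$. Then $\delta(O(t))\le e^{4gk|t|}\delta(O)$.

These are forms of known bounds \cite{akl,lr}, which we prove for completeness.

\pf (a) Before the $j$th commutator, each term acts on at most $jk$ sites, so that commutator contributes a factor $2gjk$. Summing the exponential series gives $\|e^{\nu K}Oe^{-\nu K}\|\le2\|O\|$. Hence $\|e^{\nu K}We^{-\nu K}\|\le2^n$, which implies (\ref{akl}).

(b) The map $1-T_i$ commutes with the isometric evolution generated by the terms $K_X$ with $X\not\ni i$. Therefore $\|(1-T_i)O(t)\|$ grows at a rate at most $2\sum_{X\ni i}\|[K_X,O(t)]\|$. Now use
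\[
\|[K_X,O]\|\le2\|K_X\|\sum_{j\in X}\|O-T_jO\|,
\]
sum over $i$, and apply Gronwall's inequality. \epf

\stat{Lemma 2 (Noise heats)} There are constants $\eps_0,c_0>0$ such that $\av{V_K}_\sigma\ge c_0$ whenever $S(\sigma\|\tau)\le\eps_0N$ and $\av{K}_\sigma\le y_K$.

\pf Let $\sigma_s=e^{sN(T-1)}\sigma$, which has full rank for $s>0$. By (\ref{ext}), the first two derivatives of $\av{K}_{\sigma_s}$ are bounded by $CN$. Since $T_i$ does not decrease the entropy, Pinsker's inequality gives
\[
\frac{\D S(\sigma_s)}{\D s}\ge\sum_iS(T_i\sigma_s\|\sigma_s)\ge\frac12\sum_i\|\sigma_s-T_i\sigma_s\|_1^2.
\]
Depolarizing the sites of each $X$ one at a time shows that
\[
|\av{K}_{\sigma_s}-\tra K|\le g\sum_i\|\sigma_s-T_i\sigma_s\|_1 .
\]
The left side is at least $\eta N/4$ for $s\le c$. By Cauchy--Schwarz, $\D S/\D s\ge c_1N$ in this range, with $c_1>0$. Thus
\[
0\le N^{-1}S(\sigma_s\|\tau)\le\eps_0+s\,(\beta\av{V_K}_\sigma-c_1)+Cs^2.
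\]
Fix $s$ with $Cs\le c_1/4$ and take $\eps_0=sc_1/4$. Then $\beta\av{V_K}_\sigma\ge c_1/2$. \epf

\smallskip
We next construct an observable that measures the derivative of $\mu$. The construction adapts Chatterjee's method of exchangeable pairs \cite{chatterjee}, and uses a Gaussian filter of the kind employed for quantum Gibbs samplers \cite{ckg}. Let $Q_x$ be the eigenprojectors of $K$, and define
\[
\pi(x,x')=\Ex\Tra(Q_xU^\dagger Q_{x'}U).
\]
This kernel is nonnegative and symmetric, and satisfies $\sum_{x'}\pi(x,x')=\Tra Q_x$. Write
\[
b(\xi)=\xi\,e^{-\beta\xi/2-\xi^2}=\int\hat b(t)\,e^{i\xi t}\,\D t,
\]
where $\hat b$ has Gaussian decay. Let $D=D[K]$ be the Hermitian part of
\be
\Ex\int\hat b(t)\,U^\dagger e^{itK}Ue^{-itK}\,\D t.
\ee
Then $\Tra(Q_xD)=\sum_{x'}\pi(x,x')\,b(x'-x)$. Because $e^{-\beta x}b(x'-x)$ is antisymmetric in $x$ and $x'$,
\begin{align}
J(y)&:=\Tra[\tau\,\one(K\le y)\,D]\nonumber\\
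&=\frac1{Z_K}\sum_{x\le y<x'}\pi(x,x')\,e^{-\beta x}\,b(x'-x)\ge0.
\label{flux}
\end{align}
The function $J$ is a stationary flux through the level $y$. Letting $y\ra\infty$ shows that $D[K]$ has mean zero in the Gibbs state of $K$. This last identity holds for every Hermitian $K$, extensive or not.

\stat{Lemma 3 (Concentration of $D$)} Every state $\sigma$ satisfies $|\av{D}_\sigma|\le C\sqrt{S(\sigma\|\tau)/N}$.

\pf Lemma 1(b) gives $\delta(U^\dagger U(t))\le2+2e^{4gk|t|}$, so $\delta(D)\le C$. Using Lemma 1(b) again,
\[
\Ex\|[D,U(s)]\|\le\frac2N\,\delta(D(-s))\le\frac CN\,e^{4gk|s|}.
\]
For real $\theta$, let $K_\theta=K-\theta ND$. By Duhamel's formula,
\[
\|e^{itK_\theta}Ue^{-itK_\theta}-U(t)\|\le|\theta|N\int_{|s|\le|t|}\|[D,U(s)]\|\,\D s.
\]
Averaging over $U$ and integrating against $|\hat b|$, we obtain $\|D[K_\theta]-D\|\le C|\theta|$. The mean of $D$ in the Gibbs state of $K_\theta$ is therefore at most $C|\theta|$ in absolute value. Integrating in $\theta$ gives $\ln Z_{K_\theta}\le\ln Z_K+CN\theta^2$. The Gibbs variational principle for $K_\theta$ now yields
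\[
\beta\theta N\av{D}_\sigma\le S(\sigma\|\tau)+CN\theta^2,
\]
and we optimize over $\theta$. \epf

\stat{Lemma 4 (Density of states)} (a) If $y\le y_K$, then $\Tra\one(K\le y)\le Cn_K(y)$.

(b) If $\av{K}_\sigma\le y\le y_K-1$, then $\|\sigma\|\,n_K(y)\ge c$.

(c) There is a constant $\Delta_1$ with the following property. If $y\le\tra K-\eta N$, $1\le\Gamma\le cN$ and $\tau(|K-y|\le\sqrt{N\Gamma})\ge\frac12$, then
\be
\Tra\one(y-\Delta_1<K\le y)\ge e^{-C\Gamma}n_K(y).
\ee

\pf We first derive three relations between $J$ and $\mu$. Let $p=\mu((y,y'])>0$, and let $\sigma$ be $\tau$ conditioned on $y<K\le y'$. Then $S(\sigma\|\tau)=\ln(1/p)$, and Lemma 3 gives
\be
|J(y')-J(y)|\le\frac{C}{\sqrt N}\,p\sqrt{\ln(e/p)}.
\label{j1}
\ee
The right side increases with $p$. Taking $y=-\infty$ shows that $J\le C/\sqrt N$. Next, $b(\xi)\le Ce^{-\xi}$ for $\xi>0$, so (\ref{flux}) implies
\be
J(y)\le C\int_{x\le y}e^{-(y-x)}\mu(\D x).
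\label{j2}
\ee
Finally, there is a constant $\xi_1$ such that, for $y'\le y_K$,
\be
\mu((y,y'])\le C\int_y^{y'+\xi_1}J(x)\,\D x+e^{-\eps_0N}.
\label{j3}
\ee
To prove this, assume $p\ge e^{-\eps_0N}$. Give each pair $(x,x')$ with $x\in(y,y']$ the probability $\pi(x,x')e^{-\beta x}/(pZ_K)$. The jump $x'-x$ has mean $\av{V_K}_\sigma\ge c_0$ by Lemma 2, and second moment $\Ex\av{[K,U]^\dagger[K,U]}_\sigma\le4g^2$. With $\xi_1=16g^2/c_0$, it thus lies in $[c_0/2,\xi_1]$ with probability at least $c$. Each such pair has $b(x'-x)\ge c$ and contributes to (\ref{flux}) on the interval $[x,x')$, of length at least $c_0/2$. This proves (\ref{j3}).

(a) By (\ref{j3}) and $J\le C/\sqrt N$, every unit interval below $y_K$ has $\mu$-measure at most $C/\sqrt N$. Converting to numbers of eigenvalues and summing a geometric series gives the claim.

(b) By part (a),
\[
1\le\av{y+1-K}_\sigma\le\int_{-\infty}^{y+1}\!\sigma(K\le x)\,\D x\le C\|\sigma\|\,n_K(y).
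\]

(c) Let $\theta=A\sqrt{\Gamma/N}$, where $A\ge1$ will be fixed below, and set
\[
J_*=\sup_xJ(x)\,e^{-\theta|x-y|}.
\]
Until $A$ is fixed, the constants $C$ do not depend on it. The constant in $\Gamma\le cN$ is chosen last, so that $\theta\le1/2$ and all the intervals used lie below $y_K$.

By the hypothesis and (\ref{j3}), $J$ is at least $(C\sqrt{N\Gamma})^{-1}$ somewhere within $2\sqrt{N\Gamma}$ of $y$. Hence
\be
J_*\ge e^{-CA\Gamma}/\sqrt N\ge e^{-\eps_0N}.
\label{jstar}
\ee
Choose $x_0$ with $J(x_0)e^{-\theta|x_0-y|}\ge J_*/2$. Since $J\le C/\sqrt N$, we have $|x_0-y|\le C\sqrt{N\Gamma}$. Moreover, $J(x)\le2J(x_0)e^{\theta|x-x_0|}$ for all $x$. By (\ref{j3}), the interval $(x_0-2/\theta,x_0+2/\theta]$ therefore has $\mu$-measure at most $\bar p=CJ(x_0)/\theta$. By (\ref{jstar}), $\bar p\ge e^{-CA\Gamma}$. So (\ref{j1}) bounds the oscillation of $J$ on the closure of this interval by
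\[
\frac{C}{\sqrt N}\,\frac{J(x_0)}{\theta}\sqrt{A\Gamma}=\frac{C}{\sqrt A}\,J(x_0).
\]
Fix $A$ so that this is at most $J(x_0)/2$.

If $|x_0-y|>2/\theta$, moving from $x_0$ towards $y$ by $2/\theta$ would produce a point with $J(x)e^{-\theta|x-y|}\ge e^2J_*/4>J_*$, which is impossible. Thus $|x_0-y|\le2/\theta$, and $J(y)\ge J_*/4$.

It remains to pass from $J$ to $\mu$. For integers $n\ge0$, (\ref{j3}) gives $\mu((y-n-1,y-n])\le CJ_*e^{n/2}$. Inserting this in (\ref{j2}), we find for integer $\Delta_1$ that
\[
J_*/4\le C\mu((y-\Delta_1,y])+CJ_*e^{-\Delta_1/2}.
\]
A large constant $\Delta_1$ makes the last term at most $J_*/8$. The claim then follows from (\ref{jstar}). \epf

\smallskip
Since $P_\beta(|H-E|>w(1))\le1/e$, Lemma 4 applies to $K=H$ with $\Gamma=\Lambda(1)$. For $\Delta\ge\Delta_1$ and $\Lambda(1)\le cN$, it gives
\be
e^{-C\Lambda(1)}\,n_H(E)\le\Omega\le Cn_H(E).
\label{omega}
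\ee

The next lemma replaces conditioning on a macrostate, which would disturb the energy too much, by a softer operation. Its proof uses the double commutator identity behind the standard IMS localization formula.

\stat{Lemma 5 (Filtering)} Let $\om$ be a state that commutes with $K$, and let $B\subset\mathbb{R}$ satisfy $\om(M\in B)\ge e^{-L}$ with $L\ge1$. For $0<\theta\le\nu/2$, there are states $\sigma$ and $\tilde\sigma$ with the same spectrum such that $\tilde\sigma\le e^L\om$ and
\begin{gather*}
|\av{K}_\sigma-\av{K}_{\tilde\sigma}|\le C\theta^2N,\\
\av{\dist(M,B)^2}_\sigma\le CL^2/(\theta N)^2.
\end{gather*}

\pf Let $\Pi_j=\one(j\le NM<j+1)$. Let $d_j$ be the distance from $j$ to the set of integers $l$ for which $[l,l+1)$ meets $NB$. Put $F=\sum_je^{-\theta d_j}\Pi_j$ and $p=\Tra\om F^2\ge e^{-L}$. The states
\[
\sigma=F\om F/p,\qquad\tilde\sigma=\om^{1/2}F^2\om^{1/2}/p
\]
have the same spectrum, and $\tilde\sigma\le e^L\om$. In $\sigma$, the probability that $d_j\ge x$ is at most $e^{L-2\theta x}$, which gives the bound on the distance.

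Since $\om$ commutes with $K$,
\[
\av{K}_\sigma-\av{K}_{\tilde\sigma}=-\tfrac12\av{F^{-1}[F,[F,K]]F^{-1}}_\sigma.
\]
The contribution of $K_X$ to the operator on the right is
\[
\sum_{j,l}4\sinh^2[\theta(d_j-d_l)/2]\;\Pi_jK_X\Pi_l.
\]
For fixed $n=j-l$, the norm of the sum is the largest norm of its terms. By $|d_j-d_l|\le|n|$ and (\ref{akl}) applied to $\pm NM$, this is at most $C\theta^2n^2e^{(\theta-\nu)|n|}\|K_X\|$. We sum over $n$ and use $\sum_X\|K_X\|\le gN$. \epf

\smallskip
Both ensembles will now be compared with the ratio
\be
z(\Phi)=z_\beta(\Phi)=\frac{\Tra e^{-\beta(H+\Phi)}}{Z(\beta)}\le1,
\ee
where $\Phi$ is the penalty (\ref{pen}). Note that $n_{H+\Phi}=z(\Phi)\,n_H$, and that $E\le\tra(H+\Phi)-\eta N$.

\stat{Lemma 6 (Probabilities and penalties)} For all $R$,
\be
z(\Phi)\le P_\beta(B_R)+e^{-\beta\lambda NR^2}.
\label{gt}
\ee
Moreover, let $L\ge1$, $0<\theta\le\nu/2$ and
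\[
\gamma=\theta^2N+\lambda N\Big(r+\frac{L}{\theta N}\Big)^2.
\]
(a) If $P_\beta(B_r)\ge e^{-L}$, then $z(\Phi)\ge e^{-L-C\gamma}$.

(b) If $P^E(B_r)\ge e^{-L}$, $\Delta\ge\Delta_1$ and $\gamma,\Lambda(1)\le cN$, then $z(\Phi)\ge e^{-L-C\gamma-C\Lambda(1)}$.

\pf The Golden--Thompson inequality gives $z(\Phi)\le\av{e^{-\beta\Phi}}_\beta$, hence (\ref{gt}). For (a) and (b), apply Lemma 5 with $K=H$, $B=[m-r,m+r]$, and $\om$ the ensemble in question. In both cases $\av{\Phi}_\sigma\le C\gamma$.

In case (a), $S(\sigma\|\rho_\beta)\le S(\tilde\sigma\|\rho_\beta)+C\gamma\le L+C\gamma$. The claim follows from the variational inequality $\ln z(\Phi)\ge-S(\sigma\|\rho_\beta)-\beta\av{\Phi}_\sigma$.

In case (b), $\|\sigma\|\le e^L/\Omega$ and $\av{H+\Phi}_\sigma\le E+C\gamma$. Lemma 4(b) gives $e^{L+C\gamma}z(\Phi)\,n_H(E)\ge c\,\Omega$, and we conclude with (\ref{omega}). \epf

\stat{Lemma 7 (Reaching the shell)} There is a constant $\Delta_0\ge\Delta_1$ with the following property. Let $K=H+\Phi$ and $1\le\Gamma\le G\le cN$. Suppose that
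\begin{gather*}
z(\Phi)\ge e^{-G},\qquad z(\Phi/2)\le e^{\Gamma}z(\Phi),\\
\tau(|K-E|\le\sqrt{N\Gamma})\ge1/2.
\end{gather*}
Then, for $\Delta\ge\Delta_0$ and $R=C(\sqrt{\Gamma/(\lambda N)}+G/N)$,
\be
P^E(B_R)\ge z(\Phi)\,e^{-C\Gamma}/G.
\ee

\pf We build a state of high entropy, with macrostate near $m$ and energy slightly below the shell, and then heat it into the shell with noise.

\textit{Step 1: a shell of $K$.} Let $y=E-A\Gamma$. The constant $A$ is fixed in Step 2, and the constants of this step do not depend on it. The constant in $G\le cN$ is chosen last, so $A\Gamma\le\sqrt{N\Gamma}$. By Lemma 4(c), with $4\Gamma$ in place of $\Gamma$, the uniform state $\om$ on $y-\Delta_1<K\le y$ satisfies $\|\om\|\le e^{C\Gamma}/n_K(y)$.

Take $x>0$ with $\om(|M-m|\ge x)>0$, and write this probability as $e^{1-L}$. We claim that
\be
\lambda Nx^2\le C(L+\Gamma).
\label{tail}
\ee
This is trivial if $L\ge N$, since $x\le2g$. Otherwise, Lemma 5 with $\theta=(\nu/2)\sqrt{L/N}$ gives a state $\sigma$ with $\|\sigma\|\le e^L\|\om\|$ and
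\[
\av{K}_\sigma\le y+CL,\qquad\lambda Nx^2\le2\av{\Phi}_\sigma+CL.
\]
Let $K'=H+\Phi/2$, so that $n_{K'}\le e^\Gamma n_K$. Either $\av{K'}_\sigma>y$, or Lemma 4(b) applies to $K'$ at the level $\av{K'}_\sigma$. In both cases, $\av{K'}_\sigma\ge y-C(L+\Gamma)$. Since $\Phi=2(K-K')$, we obtain (\ref{tail}).

Equation (\ref{tail}) says that $\om(\Phi\ge\phi)\le e^{1+\Gamma-c\phi}$ for all $\phi>0$. Hence $\av{\Phi^2}_\om\le C\Gamma^2$, and also
\[
\av{(H-y)^2}_\om\le2\Delta_1^2+2\av{\Phi^2}_\om\le C\Gamma^2.
\]

\textit{Step 2: the initial state.} Let $\Pi=\one(\Phi\le A\Gamma)$ and $\sigma_0=\Pi\om\Pi/\Tra(\om\Pi)$. By Chebyshev's inequality, both $\om(\Phi>A\Gamma)$ and $\om(H>E-A\Gamma/2)$ are at most $C/A^2$. The standard gentle measurement bound gives $\|\sigma_0-\om\|_1\le2\sqrt{\om(\Phi>A\Gamma)}$. The width $\Delta_0$ will be chosen in Step 4, independently of $A$. We can thus fix $A\ge2\Delta_0$ so large that
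\be
\sigma_0(H>E-\Delta_0)\le\frac1{10},\qquad\|\sigma_0\|\le\frac{e^{C\Gamma}}{z(\Phi)\,n_H(E)}.
\label{start}
\ee

\textit{Step 3: the time spent at each energy.} Let $\sigma_j=T^j\sigma_0$ and $Y_n=\sum_{j<n}\sigma_j$. Then $\|\sigma_j\|\le\|\sigma_0\|$. For real $v$ and a large constant $\ell$, put $h=(H-v)/\ell$, $f=\tanh h$ and $\chi=1/\cosh h$. Direct expansion gives
\begin{align*}
[f,U]&=\tfrac12\,\chi\,(e^hUe^{-h}-e^{-h}Ue^h)\,\chi,\\
\chi^{-1}U^\dagger\chi&=\sum_\pm(e^{\pm h}U^\dagger e^{\mp h})\,\tfrac12e^{\pm h}\chi.
\end{align*}
The operators $\frac12e^{\pm h}\chi$ are positive and sum to one. By Lemma 1(a), the second line is $U^\dagger+O(1/\ell)$, and the bracket in the first is $2[H,U]/\ell+O(\ell^{-3})$. Averaging $U^\dagger[f,U]$, we get $Tf-f=\ell^{-1}\chi(V_H+\Theta)\chi$, with $\Theta$ Hermitian and $\|\Theta\|\le C/\ell$. Fix $\ell\ge1$ so that $\|\Theta\|\le c_0/2$. Summing over $j$ yields
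\be
\av{f}_{\sigma_n}-\av{f}_{\sigma_0}=\ell^{-1}\Tra[\chi Y_n\chi\,(V_H+\Theta)].
\label{tel}
\ee

Fix $c'>0$ with $(1+\ell)c'\le\min\{\eta/2,\eps_0/(2\beta)\}$, and let $n\le c'N$ and $v\le E+c'N$. Suppose that $\Tra Y_n\chi^2\ge1$, and let $\sigma$ be the state proportional to $\chi Y_n\chi$. Then $\|\sigma\|\le n\|\sigma_0\|$. Since $(H-v)\chi^2\le\ell$, we also have $\av{H}_\sigma\le v+\ell n\le y_H$. By (\ref{start}) and $S(\sigma)\ge-\ln\|\sigma\|$,
\[
S(\sigma\|\rho_\beta)\le CG+C\ln N+\beta(1+\ell)c'N\le\eps_0N.
\]
Lemma 2 gives $\av{V_H+\Theta}_\sigma\ge c_0/2$, so (\ref{tel}) implies $\Tra Y_n\chi^2\le4\ell/c_0$. It follows that
\be
\Tra[Y_n\one(v-1<H\le v)]\le C_1
\label{loc}
\ee
for all $n\le c'N$ and $v\le E+c'N$. The constant $C_1$ depends on neither $A$ nor $\Delta_0$.

\textit{Step 4: crossing the shell.} By Lemma 4(a) and (\ref{start}), there is a constant $C_2$ such that $\sigma_j(H\le E-C_2G)\le1/20$ for all $j$. With (\ref{loc}), this gives
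\[
\sum_{j<n_0}\sigma_j(H\le E)\le\frac{n_0}{20}+C_1(C_2G+1)
\]
for $n_0\le c'N$. Taking $n_0=\lceil20C_1(C_2G+1)\rceil$, we find $n\le CG$ with $\sigma_n(H\le E)\le1/10$. We keep this $n$.

Now take $v=E-\Delta_0/2$, and require $\tanh(\Delta_0/2\ell)\ge1/2$. The left side of (\ref{tel}) is then at least $7/10$. Hence $\Tra Y_n\chi^2\ge2c_2$, with $c_2>0$ independent of $A$ and $\Delta_0$. Let $Q=\one(E-\Delta_0<H\le E)$. By (\ref{loc}), the energies outside this window contribute at most $Ce^{-\Delta_0/\ell}+4ne^{-2c'N/\ell}$ to the trace, where $C$ depends only on $C_1$ and $\ell$. We fix $\Delta_0$ so that this is at most $c_2$ for large $N$. Then $\Tra Y_nQ\ge c_2$.

\textit{Step 5: the macrostate.} Each $\sigma_j$ with $j<n$ is a mixture of states $W\sigma_0W^\dagger$, where $W$ is a product of $j$ single-site unitaries. Let $\Pi'$ be the projector on $|M-m|\le\sqrt{A\Gamma/(\lambda N)}+x/N$. By (\ref{akl}) for $\pm NM$,
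\[
\Tra Y_n(1-\Pi')\le n\,4^{n+1}e^{-2\nu x}\le c_2/4
\]
for some $x\le CG$. The triangle inequality for the Hilbert--Schmidt norm gives $\|Q\,\Pi'\,Y_n^{1/2}\|_2\ge\sqrt{c_2}/2$. Therefore
\[
\Tra(Q\Pi')=\|Q\Pi'\|_2^2\ge\frac{c_2}{4\|Y_n\|}\ge\frac{c_2}{4n\|\sigma_0\|}.
\]
The shell contains the window of $Q$. We insert (\ref{start}) and divide by $\Omega$, which is at most $Cn_H(E)$ by Lemma 4(a). \epf

\smallskip
To check the last hypothesis of Lemma 7, we use the identity, valid for $K=H+\Phi$,
\be
\av{e^{\pm t(K-E)}}_\tau=\av{e^{\pm t(H-E)}}_\beta\,\frac{z_{\beta\mp t}(\Phi)}{z_\beta(\Phi)}.
\label{mgf}
\ee

\stat{Proof of Result 1} The shell is not empty by (\ref{omega}). Take $\theta=\sqrt{L/N}$ and $\lambda=\theta^2/(r+\theta)^2$, so that $\gamma=2L$ in Lemma 6.

If $P^E(B_r)\ge e^{-L}$, then Lemma 6(b) gives $z(\Phi)\ge e^{-C\Lambda}$. Choosing $R$ in (\ref{gt}) so that $\lambda NR^2$ is a large multiple of $\Lambda$ proves (\ref{main2}).

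If $P_\beta(B_r)\ge e^{-L}$, then Lemma 6(a) gives $z(\Phi)\ge e^{-CL}$. Let $t$ attain the minimum in (\ref{w}), so that $tw(L)\ge L$. Since $t\le\beta$, we have $z_{\beta\mp t}(\Phi)\le1$, and (\ref{mgf}) gives
\[
\tau(|K-E|>x)\le2e^{CL+tw(L)-tx}.
\]
This is at most $1/2$ for $x=Cw(L)\le C\sqrt{N\Lambda}$. As $z(\Phi/2)\le1$, Lemma 7 applies with $\Gamma=G=C\Lambda$ and proves (\ref{main1}). \epf

\stat{Proof of Result 2} (a) The hypotheses imply that $\lim_NN^{-1}\ln\av{e^{t|H-E|}}_\beta=o(t)$ as $t\ra0$. Hence $\limsup_N\Lambda(\eps N)/N\ra0$ as $\eps\ra0$. If $m$ is a zero of one rate, Result 1 applies for large $N$ with $L=\eps N$ and $r=\sqrt\eps$, so that $R=2C\sqrt{\Lambda/N}$. Letting $\eps\ra0$ shows that $m$ is a zero of the other rate.

(b) By (\ref{lin}), $R\le C_\kappa r+o(1)$ whenever $L=o(N)$. To obtain (\ref{same}), apply Result 1 along a subsequence, with $L$ depending on $r$ but not on $N$. To obtain (\ref{comp}), suppose that one of the two rates has a finite value $I(m)$. Apply Result 1 with $L=(I(m)+\eps)a_N$, and let $r$ and $\eps$ tend to zero. \epf

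\stat{Proof of Result 3} Constants may now depend on $\kappa$. Fix $m$ and $\eps\in(0,1)$. Write $a=a_N$, and take $\theta=\sqrt{\eps a/N}$ and $\Phi=sa(M-m)^2$, with $s$ large and fixed. If $L=O(a)$ and $sr^2<\eps$, then $\gamma\le2\eps a$ for large $N$. Also, $\Lambda(1)=O(1)$.

Let $I'<I(m)$. By lower semicontinuity, the infimum of $I$ on some closed interval centred at $m$ exceeds $I'$. The LDP upper bound and (\ref{gt}) then give, for all large $s$ and large $N$,
\be
z_{\beta'}(\Phi)\le z_{\beta'}(\Phi/2)\le e^{-I'a},\quad\beta'\in\{\beta,\beta\pm\theta\}.
\label{zup}
\ee

For the upper bound, suppose that $I''>0$ is such that, for every $r>0$, $P^E(B_r)\ge e^{-I''a}$ along a subsequence. Lemma 6(b) and (\ref{zup}) give $I'\le I''+C\eps$. Since $I'$ and $\eps$ are arbitrary, $I''\ge I(m)$.

For the lower bound, let $I(m)<\infty$ and $I'=I(m)-\eps$. Lemma 6(a) gives $z_\beta(\Phi)\ge e^{-(I(m)+C\eps)a}$. By (\ref{zup}), the ratios $z_\beta(\Phi/2)/z_\beta(\Phi)$ and $z_{\beta\pm\theta}(\Phi)/z_\beta(\Phi)$ are at most $e^{C\eps a}$. Equations (\ref{mgf}) and (\ref{reg}), with $t=\theta$, then show that $\tau(|K-E|\le C\sqrt{N\eps a})\ge1/2$. Lemma 7 applies with $\Gamma=C\eps a$ and $G=O(a)$, and yields
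\[
P^E(B_R)\ge e^{-(I(m)+C\eps)a},\qquad R=C\sqrt{\eps/s}+o(1).
\]
Let $s\ra\infty$ and then $\eps\ra0$.

The microcanonical rate (\ref{rate}) therefore equals $I(m)$, whether it is defined with $\limsup$ or with $\liminf$. Since $M$ takes values in a compact interval, this is the LDP (see Theorem 4.1.11 of \cite{dz}). \epf

\section{Summary}

For spin systems with few-body interactions, the macrostate probabilities of the ME and CE bound each other at all scales from order one down to $e^{-cN}$, with a loss determined by the canonical energy fluctuations alone. This separates two conditions for equivalence. Strict concavity of the entropy gives the same zeros of the rate functions at speed $N$. A bounded specific heat gives the same phases and comparable subextensive costs, and these costs coincide when the canonical ones are stable under small changes of temperature.

We have not shown that coexisting phases have equal weights in the two ensembles, only that a weight cannot vanish in one and survive in the other. Energies where the entropy is not strictly concave, and spin interactions that violate (\ref{ext}), such as those of the Sherrington--Kirkpatrick model, also remain to be studied at these finer scales.

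\begin{thebibliography}{99}

\bibitem{gibbs} J. W. Gibbs, \textit{Elementary Principles in Statistical Mechanics} (Scribner, New York) 1902.

\bibitem{eyink} G. L. Eyink and H. Spohn, \textit{J. Stat. Phys.}, \textbf{70} (1993) 833.

\bibitem{eht} R. S. Ellis, K. Haven and B. Turkington, \textit{J. Stat. Phys.}, \textbf{101} (2000) 999.

\bibitem{t11} H. Touchette, \textit{EPL}, \textbf{96} (2011) 50010; arXiv:1106.2979.

\bibitem{t15} H. Touchette, \textit{J. Stat. Phys.}, \textbf{159} (2015) 987; arXiv:1403.6608.

\bibitem{schonmann} R. H. Schonmann, \textit{Commun. Math. Phys.}, \textbf{112} (1987) 409.

\bibitem{ioffe} D. Ioffe, \textit{Probab. Theory Relat. Fields}, \textbf{102} (1995) 313.

\bibitem{pearson} E. M. Pearson, T. Halicioglu and W. A. Tiller, \textit{Phys. Rev. A}, \textbf{32} (1985) 3030.

\bibitem{costeniuc} M. Costeniuc, R. S. Ellis, H. Touchette and B. Turkington, \textit{J. Stat. Phys.}, \textbf{119} (2005) 1283.

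\bibitem{enr} R. S. Ellis, C. M. Newman and J. S. Rosen, \textit{Z. Wahrsch. Verw. Gebiete}, \textbf{51} (1980) 153.

\bibitem{lps} J. T. Lewis, C.-E. Pfister and W. G. Sullivan, \textit{J. Stat. Phys.}, \textbf{77} (1994) 397.

\bibitem{mori} T. Mori, \textit{Phys. Rev. E}, \textbf{94} (2016) 020101(R); arXiv:1602.06182.

\bibitem{dsz} J.-D. Deuschel, D. W. Stroock and H. Zessin, \textit{Commun. Math. Phys.}, \textbf{139} (1991) 83.

\bibitem{mueller} M. P. M\"uller, E. Adlam, Ll. Masanes and N. Wiebe, \textit{Commun. Math. Phys.}, \textbf{340} (2015) 499.

\bibitem{bc} F. G. S. L. Brand\~ao and M. Cramer, arXiv:1502.03263 (2015).

\bibitem{tasaki} H. Tasaki, \textit{J. Stat. Phys.}, \textbf{172} (2018) 905; arXiv:1609.06983.

\bibitem{dp} G. De Palma and D. Pastorello, arXiv:2403.18617 (2024).

\bibitem{ks} T. Kuwahara and K. Saito, \textit{Ann. Phys.}, \textbf{421} (2020) 168278; arXiv:1906.10872.

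\bibitem{tasaki26} H. Tasaki, arXiv:2609.21757 (2026).

\bibitem{dls} F. J. Dyson, E. H. Lieb and B. Simon, \textit{J. Stat. Phys.}, \textbf{18} (1978) 335.

\bibitem{akl} I. Arad, T. Kuwahara and Z. Landau, \textit{J. Stat. Mech.} (2016) 033301.

\bibitem{lr} E. H. Lieb and D. W. Robinson, \textit{Commun. Math. Phys.}, \textbf{28} (1972) 251.

\bibitem{chatterjee} S. Chatterjee, \textit{Probab. Theory Relat. Fields}, \textbf{138} (2007) 305.

\bibitem{ckg} C.-F. Chen, M. J. Kastoryano and A. Gily\'en, arXiv:2311.09207 (2023).

\bibitem{dz} A. Dembo and O. Zeitouni, \textit{Large Deviations Techniques and Applications}, 2nd edition (Springer, New York) 1998.

\end{thebibliography}

\end{document}
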